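\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Binf}{\mathrm{B}^{\infty}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\KGL}{\mathrm{KGL}}
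\newcommand{\SB}{\mathrm{SB}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\Nis}{\mathrm{Nis}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\title{The twisted motivic spectral sequence via the Bott element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Elmanto--Nardin--Yakerson that there
is a spectral sequence from twisted motivic cohomology to the K-theory of an
Azumaya algebra. We show directly that twisted K-theory modulo the Bott
element is the sheaf of twisted integers. The geometric input is that
invertible maps are dense among linear maps. The construction uses neither
twisted Grassmannians nor the slice filtration, and it applies to regular
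schemes that need not contain a field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Modules over an Azumaya algebra $\Aa$ are \'etale-locally the same as modules
over the structure sheaf. Algebraic K-theory can nevertheless tell the two
apart, as the following examples show.

\begin{ex}
If $\Aa$ is a central simple algebra over a field, the reduced rank identifies
$K_0(\Aa)$ with the subgroup of $\Z$ generated by the index of $\Aa$. Over a
general base these subgroups form a sheaf $\Z^\Aa\subset\Z$ of
\emph{twisted integers}.
\end{ex}

\begin{ex}
If $\Aa$ has degree $d$, its Severi--Brauer scheme $\SB(\Aa)$ is a form of
$\Pp^{d-1}$. In Quillen's formula for the K-theory of $\SB(\Aa)$, the $d$
copies of the K-theory of the base are replaced by the twisted theories
$K^{\Aa^{\otimes i}}$ for $0\le i<d$ \cite[\S8.4]{Qui}.
\end{ex}

The K-groups of a smooth variety are the abutment of a spectral sequence that
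starts from motivic cohomology \cite{Voe,Lev}. Kahn and Levine \cite{KL}
developed a twisted version. Elmanto, Nardin and Yakerson \cite{ENY} then
defined, for any Azumaya algebra over a regular scheme $X$, the motivic
spectrum $H\Z^\Aa=\Sigma^\infty_\fr\Z^\Aa$ and the groups
\[
H^i_\mot(X;\Z^\Aa(n))=\pi_{2n-i}\map_{\SH(X)}(\one,\T^n\otimes H\Z^\Aa).
\]
Our aim is a simpler proof of their main theorem, in the following form.

\begin{thm}\label{thm:main}
Let $X$ be a regular scheme, $\Aa$ an Azumaya algebra over $X$, and
$\Lambda\subset\Q$ a subring. Suppose that $\Aa$ is pulled back from a regular
scheme $S$, possibly $X$ itself, such that the characteristic of every
imperfect residue field of $S$ is invertible in $\Lambda$. Then there is a
strongly convergent spectral sequence
\[
E_2^{p,q}=H^{p-q}_\mot(X;\Z^\Aa(-q))\otimes\Lambda
\Longrightarrow K^\Aa_{-p-q}(X)\otimes\Lambda .
\]
\end{thm}

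If $X$ lies over a field $k$ of exponential characteristic $e$, we may take
$S=X$ and $\Lambda=\Z[1/e]$. If $k$ is perfect and $\Aa$ comes from $k$, we may
take $S=\Spec k$ and $\Lambda=\Z$. These two cases give
\cite[Theorem~1.5 and Corollary~5.18]{ENY} in full, without the G-ring
hypothesis of the latter. The theorem also applies, with $\Lambda=\Z$, when
$S$ is the spectrum of a ring of integers in a number field.

The spectral sequence comes from a cofiber sequence of sheaves of spectra with
framed transfers,
\begin{equation}\label{eq:cof}
\T\otimes K^\Aa\xrightarrow{\ \beta\ }K^\Aa\xrightarrow{\ \rk\ }\Z^\Aa ,
\end{equation}
where $\beta$ is the Bott map. All three terms commute with base change, so it
is enough to establish \eqref{eq:cof} over perfect fields. There its total
cofiber is a birational sheaf, by cancellation and Bott periodicity. It is also
birationally trivial, so it is zero. Birational triviality comes from two open
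immersions: isomorphisms of $\Aa$-modules inside all homomorphisms, and the
units inside a finite algebra. The description of $\rk$ that produces the
first of these also proves the base change property.

\subsection*{Comparison with other works}
The proof in \cite{ENY} first presents $K^\Aa$ as an extension of $\Z^\Aa$ by
a twisted Grassmannian. This uses the group completion theorem, the plus
construction and the structure of Azumaya algebras over local rings. Base
change for $\Z^\Aa$ requires a separate computation of stalks. The slices over
a field are then found from very effectivity and the birational geometry of
framed Hilbert schemes \cite{BE}. Finally, they are spread over $X$ through
complete local rings, using the theorems of Cohen, Popescu and Gruson. Our
proof of Theorem~\ref{thm:main} has none of these steps. It shares with
\cite{ENY} the foundations listed in Theorem~\ref{thm:input}, which do not
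involve Azumaya algebras, and Quillen's formula. It does not assume the
untwisted case or any result of \cite{ENY,KL,BE}.

Several ideas are borrowed. The plan of dividing by $\beta$ and checking the
result on fields is Bachmann's \cite[Lemma~2.1]{Bac}. He treats trivial $\Aa$,
and over fields he quotes the known slices of $\KGL$. The framed description of
the Bott map is from \cite[\S5]{HJNTY}. The birational method goes back to
Voevodsky \cite{Voe}, and Lemmas~\ref{lem:formal} and~\ref{lem:purity} follow
Bachmann--Elmanto \cite{BE}. Proposition~\ref{prop:tate} is the weight one case
of a theorem of Levine \cite[Theorem~9.0.3]{Lev}; our proof shortens the Weil
restriction argument of \cite{BE}. Smooth atlases are used to prove base change
in \cite[Appendix~A]{EHKSY3}. Lemma~\ref{lem:conn} is a version of Morel's weak
connectivity argument \cite{Mor}; see \cite[Proposition~3.44]{BEM} for a
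related bound.

\subsection*{Summary}
Section~\ref{sec:recall} collects the results we quote.
Section~\ref{sec:space} contains the geometry. In Section~\ref{sec:spectrum} we
define the Bott map and prove base change. In Section~\ref{sec:coh} we prove
Theorem~\ref{thm:main}. As a complement, we then check that over a field our
tower is the slice tower, so that the spectral sequence is the one in
\cite{ENY}.

\subsection*{Notation}
Regular schemes are noetherian of finite Krull dimension, as in
\cite[\S4]{ENY}. Throughout, $S$ is regular and $\Aa$ is an Azumaya algebra
over $S$; its pullbacks are also written $\Aa$. We write $\Sm_S$ for smooth
$S$-schemes of finite type, $\SH^{S^1}(S)$ for $\A^1$-invariant Nisnevich
sheaves of spectra on $\Sm_S$, and $\SH(S)$ for motivic spectra. The Tate
sphere is $\T=\A^1/\Gm\simeq S^1\wedge\Gm\simeq(\Pp^1,\infty)$, and $\Z$ also
denotes the sheaf of locally constant integer-valued functions.

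\section{Recollection on framed transfers and twisted K-theory}
\label{sec:recall}

A framed correspondence from $U$ to $Y$ is a span $U\leftarrow Z\to Y$ in which
$Z\to U$ is finite syntomic, together with a trivialization of the cotangent
complex of $Z\to U$ in $K(Z)$ \cite{EHKSY1}. A \emph{framed presheaf} is a
presheaf of spaces on the $\infty$-category of framed correspondences in
$\Sm_S$ that sends finite disjoint unions to products. It is a sifted colimit
of representables $h^\fr(Y)$, and its values are $E_\infty$-monoids.

Let $\D(S)=\SH^{S^1,\fr}(S)$ be the $\infty$-category of $\A^1$-invariant
Nisnevich sheaves of spectra with framed transfers. We denote by $\Binf$ the
canonical functor from framed presheaves to $\D(S)$. It is symmetric monoidal,
commutes with colimits and pullbacks, and inverts motivic equivalences. The
objects $Y_+=\Binf h^\fr(Y)$ generate $\D(S)$ under colimits and shifts, and
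the internal Hom from $Y_+$ to $E$ is $E(Y\times-)$. We use the following
published results.

\begin{thm}\label{thm:input}\leavevmode
\begin{enumerate}
\item The forgetful functor $\D(S)\to\SH^{S^1}(S)$ is conservative and
preserves colimits. It sends $\Binf M$ to the motivic localization of the
sectionwise group completion $M^\gp$, viewed as a presheaf of connective
spectra \cite[\S3.2 and Proposition~3.5.2]{EHKSY1}.
\item Forgetting transfers detects motivic equivalences of framed presheaves,
and commutes with arbitrary pullbacks up to motivic equivalence
\cite[Lemmas~7 and~16]{Hoy}.
\item The canonical functor $\SH(S)\to\D(S)[\T^{-1}]$ is an equivalence
\cite[Theorem~18]{Hoy}. We write $\sigma\colon\D(S)\to\SH(S)$ for the resulting
stabilization functor, so that $\Sigma^\infty_\fr=\sigma\Binf$ and
$\sigma Y_+=\Sigma^\infty Y_+$.
\item \textup{(Cancellation.)} Over a perfect field $k$, the functor $\sigma$
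is fully faithful \cite{AGP}, \cite[Theorem~3.5.14]{EHKSY1}. Hence
$E\to\Omega_\T(\T\otimes E)$ is an equivalence for all $E\in\D(k)$.
\item An object of $\SH(S)$ is zero if its pullbacks to all residue fields are
zero \cite[Corollary~14]{Hoy}. For a field $k$ of characteristic $p>0$,
pullback $\SH(k)[1/p]\to\SH(k^{\mathrm{perf}})[1/p]$ to the perfect closure is
an equivalence \cite[Corollary~2.1.7]{EK}.
\end{enumerate}
\end{thm}

For an $S$-scheme $U$, let $\Vect^\Aa(U)$ be the groupoid of left
$\Aa_U$-modules that are locally free of finite rank over $\Oo_U$. For affine
$U$ these are the finitely generated projective $\Aa(U)$-modules
\cite[Proposition~II.2.3]{DI}. The \emph{rank} $\rk P\in\Z(U)$ is the
$\Oo_U$-rank of $P$ divided by the degree of $\Aa$. Let $K^\Aa(U)$ be the
nonconnective K-theory spectrum of perfect complexes of $\Aa_U$-modules.

\begin{lem}\label{lem:K}
On $\Sm_S$ the following hold.
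\begin{enumerate}
\item $K^\Aa$ is an $\A^1$-invariant Nisnevich sheaf with connective values.
\item Multiplication by $\Oo$ and $\Oo(-1)$ gives
$K^\Aa\oplus K^\Aa\simeq K^\Aa(\Pp^1\times-)$.
\item $K_0^\Aa(U)\to K_0^\Aa(U')$ is surjective for every open $U'\subset U$.
\end{enumerate}
\end{lem}

\begin{proof}
By Quillen's formula \cite[\S8.4]{Qui}, \cite[Theorem~4.1]{Ber}, the presheaf
$K^\Aa$ is a $K$-linear retract of $U\mapsto K(\SB(\Aa)\times_SU)$. The schemes
$\SB(\Aa)\times_SU$ are regular, so the three properties hold for their
K-theory \cite{Qui,TT}. They pass to retracts.
\end{proof}

\begin{defn}
Let $\N^\Aa$ and $\Z^\Aa$ be the presheaf images of
$\rk\colon\Vect^\Aa\to\Z$ and of $\rk\colon K_0^\Aa\to\Z$, respectively.
\end{defn}

\begin{lem}[cf.\ {\cite[Lemma~5.1.1]{KL}}]\label{lem:Z}
As a presheaf of discrete spectra on $\Sm_S$, $\Z^\Aa$ is an $\A^1$-invariant
Nisnevich sheaf, and $\Omega_\T\Z^\Aa=0$.
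\end{lem}

\begin{proof}
Since $K_0^\Aa$ and $\Z$ are $\A^1$-invariant and send finite disjoint unions
to products, the same is true of $\Z^\Aa$. Restriction to a dense open
subscheme is injective on $\Z^\Aa\subset\Z$, and it is surjective by
Lemma~\ref{lem:K}(3). In a Nisnevich square over a connected regular scheme,
either both open immersions are dense or the \'etale map is an isomorphism. So
$\Z^\Aa$ sends Nisnevich squares to pullback squares of spectra. Finally,
$\Z^\Aa(\Pp^1\times U)=\Z^\Aa(\A^1\times U)=\Z^\Aa(U)$.
\end{proof}

Pullback and pushforward along finite locally free spans make $\Vect^\Aa$ a
framed presheaf, with direct sum as its monoid structure. The sheaf $\Z$ has
transfers given by summing over fibers with multiplicities, and $\rk$ commutes
with transfers. Thus $\Vect^\Aa\to\N^\Aa\subset\Z$ are maps of framed
presheaves. The maps $(\Vect^\Aa)^\gp\to K^\Aa$ and $(\N^\Aa)^\gp\to\Z^\Aa$ are
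equivalences on affine schemes, and their targets lie in $\SH^{S^1}(S)$. By
Theorem~\ref{thm:input}(1), we may therefore regard the rank as a map
\[
\rk\colon K^\Aa=\Binf\Vect^\Aa\longrightarrow\Binf\N^\Aa=\Z^\Aa
\qquad\text{in }\D(S).
\]
Here $\Z^\Aa$ is the sheafified image of the rank, with the transfers inherited
from $\Z$. So $H\Z^\Aa=\sigma\Z^\Aa$ is the spectrum of
\cite[Definition~5.1]{ENY}.

\section{The geometry of the rank map}\label{sec:space}

Call a map of smooth $S$-schemes \emph{elementary} if it is the projection
$I\to W$ from an open subscheme $I$ of a vector bundle over $W$ that meets
every fiber. A coproduct of such maps, formed in presheaves, is also called
elementary.

\begin{lem}\label{lem:res}
There is a commutative square of augmented simplicial presheaves on $\Sm_S$
\[
\begin{array}{ccc}
I_\bullet&\longrightarrow&\Vect^\Aa\\
\downarrow&&\downarrow\\
W_\bullet&\longrightarrow&\N^\Aa
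\end{array}
\]
in which each $I_m\to W_m$ is elementary, and the maps
$|I_\bullet|\to\Vect^\Aa$ and $|W_\bullet|\to\N^\Aa$ are equivalences on affine
schemes. The schemes that make up $I_m$ and $W_m$, and their augmentations, are
compatible with arbitrary base change.
\end{lem}

\begin{proof}
Let $V_n$ be the scheme of idempotents in the matrix algebra $M_n(\Aa)$. It is
smooth over $S$, because idempotents lift along nilpotent ideals. Let
$V=\coprod_nV_n$, and define $V\to\Vect^\Aa$ by sending an idempotent
$\varepsilon$ to its image $P_\varepsilon\subset\Aa^n$. On affine schemes this
map is essentially surjective. Let $I_\bullet$ and $W_\bullet$ be the \v Cech
nerves of $V\to\Vect^\Aa$ and $V\to\N^\Aa$. The realization of a \v Cech nerve
is the image, which gives the claim about $|I_\bullet|$ and $|W_\bullet|$.

Now $W_m$ is the open and closed part of $V^{m+1}$ where
$P_{\varepsilon_0},\dots,P_{\varepsilon_m}$ have the same rank. Moreover, $I_m$
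is the open part of the vector bundle
\[
\bigoplus_{i=1}^m\Hom_\Aa(P_{\varepsilon_{i-1}},P_{\varepsilon_i})
\longrightarrow W_m
\]
where all $m$ maps are invertible. It meets every fiber: at a geometric point
$\Aa$ is a matrix algebra, so modules of equal rank are isomorphic. These
descriptions commute with base change.
\end{proof}

For the rest of this section the base is a field $k$. Given $C\in\SH^{S^1}(k)$
and a presheaf $F$ of spaces or of spectra on $\Sm_k$, write $C(F)$ for the
spectrum of maps from $\Sigma^\infty_+F$, respectively $F$, to $C$.

\begin{defn}
An object $C\in\SH^{S^1}(k)$ is \emph{birational} if it inverts dense open
immersions. A map $F\to G$ is a \emph{birational equivalence} if
$C(G)\to C(F)$ is an equivalence for every birational $C$. For objects of
$\D(k)$ and for framed presheaves, these terms refer to the underlying
presheaves \emph{without} transfers.
\end{defn}

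Birational equivalences are closed under colimits and satisfy two-out-of-three.
They include the motivic equivalences. They also include the elementary maps,
each of which is a dense open immersion followed by a vector bundle projection.

\begin{lem}\label{lem:formal}
If a map $M\to M'$ of framed presheaves is a birational equivalence, then so is
$\Binf M\to\Binf M'$.
\end{lem}

\begin{proof}
If $C$ is birational, so is $C(Y\times-)$ for $Y\in\Sm_k$. Hence birational
equivalences of presheaves of spaces are stable under products with
representables, and, by taking colimits, with arbitrary presheaves. So
$M^j\to M'^j$ is a birational equivalence for all $j$. The iterated bar
construction $\mathrm B^nM$ is naturally a colimit of finite powers of $M$, and
$M^\gp=\colim_n\Sigma^{-n}\Sigma^\infty\mathrm B^nM$. We conclude by
Theorem~\ref{thm:input}(1).
\end{proof}

\begin{prop}\label{prop:rank}
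The map $\rk\colon K^\Aa\to\Z^\Aa$ is a birational equivalence.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:res}, $\Vect^\Aa\to\N^\Aa$ is Zariski-locally a colimit of
elementary maps. Apply Lemma~\ref{lem:formal}.
\end{proof}

\begin{prop}\label{prop:tate}
For every $E\in\D(k)$ and every birational $C$, we have $C(\T\otimes E)=0$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:input}(1), the objects $E$ with this property are closed
under colimits and shifts, so we may assume $E=Y_+$. Then $\T\otimes E$ is the
cofiber of the map obtained by applying $\Binf$ to
\[
\pi\colon h^\fr(\Gm\times Y)\to h^\fr(Y).
\]
By Lemma~\ref{lem:formal}, it suffices to show that $\pi$ is a birational
equivalence.

As a map of presheaves on $\Sm_k$, $\pi$ is the colimit of its pullbacks along
all maps $U\to h^\fr(Y)$ with $U\in\Sm_k$. Such a map is a framed
correspondence $U\leftarrow Z\to Y$. The framing involves only $Z\to U$, so a
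lift through $\pi$ is just a unit on $Z$. The pullback of $\pi$ is therefore
the scheme of units of the finite locally free $\Oo_U$-algebra $\Oo_Z$. It is
open in the vector bundle $\Oo_Z$ over $U$ and contains the section $1$, so its
projection to $U$ is elementary.
\end{proof}

\begin{lem}\label{lem:purity}
If $k$ is perfect and $C\in\SH^{S^1}(k)$ satisfies $\Omega_\T C=0$, then $C$ is
birational.
\end{lem}

\begin{proof}
Let $Y\in\Sm_k$. We prove $C(Y)\simeq C(Y-Z)$ for reduced nowhere dense closed
$Z\subset Y$ by noetherian induction on $Z$. Suppose $Z$ is nonempty. Since $k$
is perfect, there is a closed $Z'\subsetneq Z$ such that $Z-Z'$ is smooth, with
trivial normal bundle of some rank $c\ge1$. By homotopy purity
\cite[\S3, Theorem~2.23]{MV}, the fiber of $C(Y-Z')\to C(Y-Z)$ is
$(\Omega_\T^cC)(Z-Z')=0$. By induction, $C(Y)\simeq C(Y-Z')$.
\end{proof}

\section{The Bott map and base change}\label{sec:spectrum}

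We return to a regular base $S$. By the projection formula,
$P\mapsto\Oo(-1)\boxtimes P$ is a map of framed presheaves
$\Vect^\Aa\to\Vect^\Aa(\Pp^1\times-)$. Applying $\Binf$ to its adjoint gives a
map $\Pp^1_+\otimes K^\Aa\to K^\Aa$ in $\D(S)$.

\begin{defn}
The \emph{Bott map} $\beta\colon\T\otimes K^\Aa\to K^\Aa$ is the restriction of
this map to the summand $\T=\operatorname{fib}(\Pp^1_+\to\one)$ of $\Pp^1_+$.
We write $K^\Aa/\beta$ for its cofiber.
\end{defn}

The adjoint $K^\Aa\to\Omega_\T K^\Aa$ of $\beta$ is multiplication by
$[\Oo(-1)]-1$, which is an equivalence by Lemma~\ref{lem:K}(2). By
Theorem~\ref{thm:input}(3), the sequence $(K^\Aa,K^\Aa,\dots)$ thus defines a
motivic spectrum $\KGL^\Aa$ that represents $K^\Aa$ on $\Sm_S$. Like every
$\T$-spectrum, it is the colimit of its desuspended terms. In other words, it
is the colimit, as $n\to-\infty$, of the tower
\begin{equation}\label{eq:tower}
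\cdots\to\T^{n+1}\otimes\sigma K^\Aa\xrightarrow{\ \beta\ }
\T^n\otimes\sigma K^\Aa\xrightarrow{\ \beta\ }
\T^{n-1}\otimes\sigma K^\Aa\to\cdots .
\end{equation}

By Lemma~\ref{lem:Z}, we have $\map(\T\otimes K^\Aa,\Z^\Aa)=0$. So the rank
extends uniquely to a map
\[
\rho_S\colon K^\Aa/\beta\longrightarrow\Z^\Aa\qquad\text{in }\D(S).
\]

\begin{prop}\label{prop:bc}
Let $f\colon X\to S$ be any morphism of regular schemes. The canonical maps
$f^*K^\Aa\to K^{f^*\Aa}$ and $f^*\Z^\Aa\to\Z^{f^*\Aa}$ are equivalences in
$\D(X)$, and they identify $f^*\rho_S$ with $\rho_X$.
\end{prop}

\begin{proof}
For the first claim, it suffices to show that $f^*\Vect^\Aa\to\Vect^{f^*\Aa}$
and $f^*\N^\Aa\to\N^{f^*\Aa}$ are motivic equivalences. By
Theorem~\ref{thm:input}(2), we may forget transfers. The functor $f^*$ on
presheaves preserves colimits and Zariski-local equivalences, and it sends a
smooth scheme to its base change. So the claim follows from
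Lemma~\ref{lem:res}. The equivalences commute with $\rk$ and $\beta$, because
rank and tensor product commute with pullback of modules. They commute with
$\rho$ by its uniqueness.
\end{proof}

\section{Twisted motivic cohomology and the spectral sequence}\label{sec:coh}

\begin{thm}\label{thm:field}
If $k$ is a perfect field, then $\rho_k$ is an equivalence.
\end{thm}

\begin{proof}
Let $C$ be the cofiber of $\rho_k$. The composite
\[
K^\Aa\to\Omega_\T(\T\otimes K^\Aa)\xrightarrow{\ \Omega_\T\beta\ }
\Omega_\T K^\Aa
\]
is the adjoint of $\beta$, hence an equivalence. The first map is an
equivalence by cancellation. Therefore $\Omega_\T(K^\Aa/\beta)=0$. Since also
$\Omega_\T\Z^\Aa=0$, we get $\Omega_\T C=0$, and $C$ is birational by
Lemma~\ref{lem:purity}.

On the other hand, the factorization of $\rk$ through $\rho_k$ gives a cofiber
sequence
\[
\T\otimes\Sigma K^\Aa\to\cofib(\rk)\to C .
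\]
The functor $C(-)$ vanishes on the first term by Proposition~\ref{prop:tate},
and on the second by Proposition~\ref{prop:rank}. So $C(C)=0$. The identity of
the underlying sheaf of $C$ is therefore null, and $C=0$.
\end{proof}

\begin{cor}\label{cor:graded}
Under the hypotheses of Theorem~\ref{thm:main}, the map $\rho_X$ induces an
equivalence $\sigma(K^\Aa/\beta)\otimes\Lambda\simeq H\Z^\Aa\otimes\Lambda$ in
$\SH(X)$.
\end{cor}

\begin{proof}
The object $\cofib(\sigma\rho)\otimes\Lambda$ commutes with base change by
Proposition~\ref{prop:bc}, so it suffices to show that it vanishes over $S$. By
Theorem~\ref{thm:input}(5) and the hypothesis on $\Lambda$, this can be checked
over the perfect closures of the residue fields of $S$. There it follows from
Theorem~\ref{thm:field}.
\end{proof}

It remains to prove convergence.

\begin{lem}\label{lem:conn}
For a framed presheaf $M$ over a regular scheme $X$ and $n\ge0$, the spectrum
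$\map_{\SH(X)}(\one,\T^n\otimes\Sigma^\infty_\fr M)$ is
$(n-\dim X)$-connective.
\end{lem}

\begin{proof}
Let $F$ be a presheaf of $r$-connective spectra on $\Sm_X$, and let
$U\in\Sm_X$. Nisnevich sheaves of spectra are closed under colimits in
presheaves, so
\[
(L_\mot F)(U)=|(L_\Nis F)(U\times\Delta^\bullet)| .
\]
Nisnevich cohomological dimension is bounded by Krull dimension
\cite[\S3.1]{MV}, so the $j$-th term on the right is
$(r-\dim U-j)$-connective. The $j$-th layer of the skeletal filtration is the
$j$-fold suspension of a retract of this term. Hence $(L_\mot F)(U)$ is
$(r-\dim U)$-connective.

Since $\one$ is compact and $M$ is a colimit of representables, we may assume
$M=h^\fr(Y)$. The spectrum in the statement is then
\[
\colim_m\ \map_{\SH^{S^1}(X)}(\T^m,L_\mot F_m),\qquad
F_m=\Sigma^{n+m}\Sigma^\infty_{S^1}(\Gm^{\wedge(n+m)}\wedge Y_+).
\]
The $m$-th term is a retract of $(L_\mot F_m)(U)$ for $U=X\times(\Pp^1)^m$. The
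bound above, with $r=n+m$ and $\dim U=\dim X+m$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply $\map_{\SH(X)}(\one,-)\otimes\Lambda$ to the tower \eqref{eq:tower} over
$X$. Since $\one$ is compact, we obtain a tower of spectra
$\mathrm{Fil}^n$, $n\in\Z$, with colimit $K^\Aa(X)\otimes\Lambda$. By
Corollary~\ref{cor:graded},
\[
\pi_i(\mathrm{Fil}^n/\mathrm{Fil}^{n+1})
=H^{2n-i}_\mot(X;\Z^\Aa(n))\otimes\Lambda .
\]
Setting $n=-q$ and $i=-p-q$ gives the stated $E_2$-page. Since
$\sigma K^\Aa=\Sigma^\infty_\fr\Vect^\Aa$, Lemma~\ref{lem:conn} shows that
$\pi_i\mathrm{Fil}^n=0$ for $n>\max(0,i+\dim X)$. The spectral sequence of a
tower that vanishes in each degree for large $n$ converges strongly to the
homotopy of its colimit \cite[\S6]{Boa}.
\end{proof}

We end by recovering the slices computed in
\cite[Theorems~5.7 and~5.13]{ENY}. This is not needed for
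Theorem~\ref{thm:main}. The local constancy of $\Aa$ used below is the idea of
\cite[Lemma~5.12]{ENY}, with henselizations in place of completions.

\begin{prop}
Let $X$ be a regular scheme over a field $k$ of exponential characteristic $e$,
and $\Aa$ an Azumaya algebra over $X$. Let $\Lambda=\Z[1/e]$, or let
$\Lambda=\Z$ if $k$ is perfect and $\Aa$ comes from $k$. After tensoring with
$\Lambda$, the tower \eqref{eq:tower} is the slice tower of $\KGL^\Aa$. In
particular,
$s_n\KGL^\Aa\otimes\Lambda\simeq\T^n\otimes H\Z^\Aa\otimes\Lambda$.
\end{prop}

\begin{proof}
The $n$-th term of the tower is $n$-effective. By Corollary~\ref{cor:graded},
the cofiber of its map to $\KGL^\Aa\otimes\Lambda$ is a filtered colimit of
iterated extensions of the $\T^m\otimes H\Z^\Aa\otimes\Lambda$ with $m<n$. So
it suffices to show that $H\Z^\Aa\otimes\Lambda$ is right orthogonal to
$1$-effective spectra. For a regular scheme $Y$ with an Azumaya algebra $\Bb$,
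put
\[
N(Y,\Bb)=\map_{\SH(Y)}(\T,H\Z^\Bb)\otimes\Lambda .
\]
We must show that $N(Y,\Aa)=0$ for $Y\in\Sm_X$. By Proposition~\ref{prop:bc}
and the continuity of $\SH$ \cite[Appendix~C]{Hoy14}, $N$ satisfies Nisnevich
descent and sends cofiltered limits of regular affine schemes with regular
limit to colimits.

First let $Y$ be smooth over a field $F$, with $\Bb$ pulled back from $F$. If
$F$ is perfect, cancellation gives
$N(Y,\Bb)=(\Omega_\T\Z^\Bb)(Y)\otimes\Lambda=0$. If the characteristic of $F$
is invertible in $\Lambda$, the same vanishing follows by
Theorem~\ref{thm:input}(5). By Popescu's theorem \cite[Tag~07GC]{Stacks}, a
regular algebra over a perfect field is a filtered colimit of smooth ones. This
settles the case where $\Aa$ comes from a perfect field $k$. It reduces the
case $\Lambda=\Z[1/e]$ to showing $N(Y,\Bb)=0$ for $Y$ smooth over the prime
field and $\Bb$ arbitrary.

By Nisnevich descent it is enough to treat a henselian local ring $R$ of such a
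$Y$. Its residue field $F$ is separably generated over the prime field. Lifting
a separating transcendence basis and applying Hensel's lemma, we see that $R$
is the henselization of a smooth $F$-scheme at a rational point. The scheme of
isomorphisms between $\Bb_R$ and $\Bb_F\otimes_FR$ is smooth over $R$ and has
an $F$-point, so it has an $R$-point. Thus $\Bb_R$ comes from $F$, and
$N(\Spec R,\Bb)=0$ by the previous paragraph and continuity.
\end{proof}

\end{document}
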